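\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\title[Sharp CMLSI by factorization]
{The Sharp Complete Modified Log-Sobolev Inequality on the Circle
by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhao's theorem that the
complete modified logarithmic Sobolev constant of the circle equals
\(1\). We write a positive matrix-valued function as \(F^*F\) with
\(F\) holomorphic, and prove a matrix version of the first
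Lebedev--Milin inequality using Parseval's identity and the
Cauchy--Schwarz inequality. The argument needs neither the heat flow
nor the geometry of positive matrices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Logarithmic Sobolev inequalities go back to Gross \cite{Gross}. On the
circle \(\T=\mathbb R/(2\pi\mathbb Z)\), with uniform probability
measure \(\mu\), the best constant was found by Weissler
\cite{Weissler} and Rothaus \cite{Rothaus}; other proofs are in
\cite{EmeryYukich,FrankIvanisvili}. Write \(\E g=\int_\T g\,d\mu\) and
\(\Delta g=-g''\). For a smooth function \(g>0\), their inequality reads
\[
  \E(g\log g)-(\E g)\log(\E g)\le\tfrac12\,\E\bigl((\Delta g)\log g\bigr).
\]
Zhao \cite{Zhao} recently showed that matrix-valued functions obey the
same bound. The purpose of this note is to give a simpler proof of
that result.

\begin{theorem}[Zhao]\label{thm:main}
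Let \(n\ge1\), and let \(g:\T\to M_n\) be smooth and pointwise positive.
Then
\begin{equation}
  \tr\Bigl(\E(g\log g)-(\E g)\log(\E g)\Bigr)
  \le\frac12\,\E\tr\Bigl((\Delta g)(\log g-\log\E g)\Bigr).
  \label{eq:main}
\end{equation}
The constant \(\frac12\) is optimal for every \(n\).
\end{theorem}

If \(g\) takes singular values, the right side of \eqref{eq:main} is
understood as its limit along \(g+\varepsilon1\) as
\(\varepsilon\downarrow0\).

An inequality of this kind, uniform in \(n\), is called a complete
modified log-Sobolev inequality (CMLSI). The notion is due to Gao,
Junge and LaRacuente \cite{GJL}, and in their terms
Theorem~\ref{thm:main} says that \(\alpha_{\mathrm c}(\Delta)=1\).
A smaller lower bound had been proved in \cite{BGJ}, and the exact
value was asked for in \cite[Problem~6.5]{GJLL}. By tensorization and
transference, \cite{Zhao} obtains the same constant on classical and
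quantum tori.

The only earlier proof known to us is that of \cite{Zhao}. It
differentiates the Fisher information along the heat flow and
estimates the derivative by a nonlinear Wirtinger inequality. That
inequality rests in turn on the existence of Karcher barycenters and
on trace estimates for the Fr\'echet derivative of the logarithm. We
use none of these steps. Instead we obtain \eqref{eq:main} by
integrating the following inequality over the shifts \(g+s1\),
\(s\ge0\).

\begin{theorem}[Log-determinant inequality]\label{thm:logdet}
If \(g:\T\to M_n\) is \(C^1\) and pointwise positive definite, then
\begin{equation}
  \log\det\E g-\E\log\det g\le\frac12\,\E\tr\bigl((g^{-1}g')^2\bigr).
  \label{eq:logdet}
\end{equation}
\end{theorem}

After a Fej\'er--Riesz factorization \(g=F^*F\), both sides of
\eqref{eq:logdet} can be read off from Taylor coefficients. What
remains is a matrix form of the first Lebedev--Milin inequality
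\cite{LebedevMilin}, \cite[Chapter~5]{Duren}. This is
Proposition~\ref{prop:milin}, for which we know no reference when
\(n>1\).

Several ingredients are borrowed, although we prove everything that we
use. The integral formula for the Fisher information in
Lemma~\ref{lem:shift} is the one used in \cite{Zhao}, and the formula
for the entropy follows Virosztek's treatment of the Jensen--Shannon
divergence \cite{Virosztek}. The matrix Fej\'er--Riesz theorem is due
to Rosenblatt \cite{Rosenblatt}; see \cite{DritschelRovnyak} for its
history. For \(n=1\), estimate \eqref{eq:quartic} below is a known
\(L_4\) bound in the Hardy space \cite{GerardGrellier}.

Section~\ref{sec:proof} contains the proof. It closes with two
remarks, not needed for Theorem~\ref{thm:main}, which recover the
Fisher-information decay of \cite{Zhao} and the von Neumann algebra
version used there for quantum tori.

\section{Proof of Theorem \ref{thm:main}}
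\label{sec:proof}

We identify \(\theta\in\T\) with \(z=e^{i\theta}\). A prime denotes
\(d/d\theta\), and \(\partial_z\) is the complex derivative. For a
matrix \(x\) and a matrix-valued function \(H\) on \(\T\), put
\[
  |x|_2^2=\tr(x^*x),\qquad \|H\|^2=\E|H|_2^2 .
\]

\subsection{Entropy and Fisher information under scalar shifts}

For smooth positive definite \(g\), define
\begin{align*}
  D(g)&=\tr\bigl(\E(g\log g)-(\E g)\log(\E g)\bigr),
  &\mathcal I(g)&=-\E\tr(g''\log g),\\
  \Phi(g)&=\log\det\E g-\E\log\det g,
  &\mathcal E(g)&=\E\tr\bigl((g^{-1}g')^2\bigr).
\end{align*}
Since \(\E g''=0\), inequality \eqref{eq:main} is
\(D\le\frac12\mathcal I\). Inequality \eqref{eq:logdet} is
\(\Phi\le\frac12\mathcal E\). We write \(g+s\) for \(g+s1\).

\begin{lemma}[Scalar shifts]\label{lem:shift}
For smooth positive definite \(g\),
\[
  D(g)=\int_0^\infty\Phi(g+s)\,ds,
  \qquad
  \mathcal I(g)=\int_0^\infty\mathcal E(g+s)\,ds .
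\]
\end{lemma}

\begin{proof}
Shifting \(g\) only shifts its eigenvalues, so we may differentiate as
for scalars. Using \(\tr\log=\log\det\) in the first line and
integrating by parts in the second, we get
\begin{align*}
  \partial_sD(g+s)&=\E\tr\log(g+s)-\tr\log(\E g+s)=-\Phi(g+s),\\
  \partial_s\mathcal I(g+s)&=-\E\tr\bigl(g''(g+s)^{-1}\bigr)
     =-\E\tr\bigl(g'(g+s)^{-1}g'(g+s)^{-1}\bigr)=-\mathcal E(g+s).
\end{align*}
As \(s\to\infty\), uniformly for bounded \(x\ge0\),
\[
  (x+s)\log(x+s)=s\log s+(1+\log s)x+O(1/s),
  \qquad \log(x+s)=\log s+O(1/s).
\]
Affine terms cancel in \(D\) and constants cancel in \(\mathcal I\).
Hence \(D(g+s)\) and \(\mathcal I(g+s)\) tend to \(0\).
\end{proof}

\subsection{The Fej\'er--Riesz factor}

Call a matrix polynomial \(F(z)=\sum_{k\ge0}F_kz^k\) \emph{stable} if
\(F(z)\) is invertible for all \(|z|\le1\). The next lemma is
classical, and we include the standard Toeplitz argument.

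\begin{lemma}[Matrix Fej\'er--Riesz theorem]\label{lem:factor}
Every trigonometric polynomial \(g:\T\to M_n\) with positive definite
values is of the form \(g=F^*F\) with \(F\) stable.
\end{lemma}

\begin{proof}
Let \(P\) be the orthogonal projection of \(L_2(\T;M_n)\) onto the
Hardy space \(H^2\). The operator \(A\mapsto P(gA)\) on \(H^2\) is
positive and bounded below, so there is \(A\in H^2\) with \(P(gA)=1\).
The Fourier coefficients of \(gA\) vanish for \(k>0\) and for
\(k<-\deg g\). Thus \(B=(gA)^*=A^*g\) is a polynomial in \(z\).

The function \(BA=A^*gA\) is self-adjoint and lies in \(H^2\), so it
is a constant \(C\ge0\). If \(Cv=0\), then \(Av=0\) almost everywhere,
and \(v=\E(gA)v=0\). So \(C\) is invertible. The identity \(BA=C\)
extends to \(|z|<1\), where \(B\) is therefore invertible. On \(\T\)
we have \(Bg^{-1}B^*=A^*gA=C\) almost everywhere, so \(Bg^{-1}B^*=C\)
everywhere by continuity. Hence \(B\) is invertible on \(\T\) as well,
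and \(g=B^*C^{-1}B\). Take \(F=C^{-1/2}B\).
\end{proof}

The logarithmic derivative of a stable \(F\) is
\[
  W(z)=z\,\partial_zF(z)\,F(z)^{-1}=\sum_{k\ge1}W_kz^k .
\]
It is holomorphic near the closed disc. On \(\T\), the function \(W\)
has only positive frequencies and \(W^*\) has only negative ones, so
\begin{equation}
  \E W=0,\qquad \|W\pm W^*\|^2=2\|W\|^2=2\sum_{k\ge1}|W_k|_2^2 .
  \label{eq:orthogonal}
\end{equation}

\subsection{A matrix Lebedev--Milin inequality}

The following estimate is the heart of the proof.

\begin{lemma}\label{lem:key}
Let \(F\) be stable, and put \(M=\sum_kF_k^*F_k\). Then
\[
  Q:=\tr\Bigl(M^{-1}\sum_k k\,F_k^*F_k\Bigr)\le\|W\|^2 .
\]
\end{lemma}

\begin{proof}
Replacing \(F\) by \(FM^{-1/2}\) changes neither \(W\) nor \(Q\). So
we may assume that \(M=1\), and then \(Q=\sum_kk|F_k|_2^2\).

The self-adjoint function \(F^*F\) has mean \(1\), and for \(j\ge1\)
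its \(j\)-th Fourier coefficient is \(\sum_mF_m^*F_{m+j}\). The block
row \((F_0^*,F_1^*,\dots)\) is a contraction because \(M=1\). Applying
it to the block column with entries \(F_j,F_{j+1},\dots\) gives
\(|\sum_mF_m^*F_{m+j}|_2^2\le\sum_{k\ge j}|F_k|_2^2\). Since \(FF^*\)
and \(F^*F\) have the same eigenvalues at each point, Parseval's
identity yields
\begin{equation}
  \|FF^*-1\|^2=\|F^*F-1\|^2\le2\sum_{j\ge1}\sum_{k\ge j}|F_k|_2^2=2Q .
  \label{eq:quartic}
\end{equation}
On the other hand, \(z\,\partial_zF=WF\) and \(\E W=0\), so
\[
  Q=\E\tr(F^*\,z\,\partial_zF)=\E\tr(WFF^*)=\E\tr\bigl(W(FF^*-1)\bigr).
\]
Add this identity to its complex conjugate. By the Cauchy--Schwarz
inequality, \eqref{eq:orthogonal} and \eqref{eq:quartic},
\[
  2Q=\E\tr\bigl((W+W^*)(FF^*-1)\bigr)\le\sqrt2\,\|W\|\cdot\sqrt{2Q}.
\]
Hence \(Q\le\|W\|^2\).
\end{proof}

\begin{proposition}[Matrix Lebedev--Milin inequality]\label{prop:milin}
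If \(F\) is stable, then
\[
  \log\det\Bigl(\sum_kF_k^*F_k\Bigr)-\log\det(F_0^*F_0)
  \le\sum_{k\ge1}\frac{|W_k|_2^2}{k}.
\]
\end{proposition}

\begin{proof}
For \(0\le t\le1\), let \(M(t)=\sum_kt^kF_k^*F_k\ge F_0^*F_0>0\). The
polynomial \(F(\sqrt t\,z)\) is stable, and its logarithmic derivative
is \(W(\sqrt t\,z)\). Lemma~\ref{lem:key} therefore gives
\[
  t\,\frac{d}{dt}\log\det M(t)
  =\tr\Bigl(M(t)^{-1}\sum_kk\,t^kF_k^*F_k\Bigr)
  \le\sum_{k\ge1}t^k|W_k|_2^2 .
\]
Divide by \(t\) and integrate over \((0,1)\).
\end{proof}

\subsection{The log-determinant inequality and the entropy bound}

\begin{proof}[Proof of Theorem~\ref{thm:logdet}]
The Fej\'er means of \(g\) are positive definite and converge to \(g\)
in \(C^1\). We may thus assume that \(g\) is a trigonometric
polynomial, and write \(g=F^*F\) by Lemma~\ref{lem:factor}. Then
\(\E g=\sum_kF_k^*F_k\). Since \(\log|\det F|^2\) is harmonic near the
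closed disc, \(\E\log\det g=\log\det(F_0^*F_0)\). So \(\Phi(g)\) is the
left side in Proposition~\ref{prop:milin}. Next, \(F'=iWF\) on \(\T\),
which gives
\begin{equation}
  g^{-1}g'=F^{-1}YF,\qquad Y=i(W-W^*)=Y^* .
  \label{eq:Y}
\end{equation}
Thus \(\mathcal E(g)=\|Y\|^2=2\|W\|^2\) by \eqref{eq:orthogonal}, and
\[
  \Phi(g)\le\sum_{k\ge1}\frac{|W_k|_2^2}{k}\le\|W\|^2
  =\frac12\,\mathcal E(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For positive definite \(g\), Lemma~\ref{lem:shift} and
Theorem~\ref{thm:logdet} give
\[
  D(g)=\int_0^\infty\Phi(g+s)\,ds
  \le\frac12\int_0^\infty\mathcal E(g+s)\,ds=\frac12\,\mathcal I(g).
\]
For positive semidefinite \(g\), apply this to \(g+\varepsilon\) and
let \(\varepsilon\downarrow0\). The left side converges to \(D(g)\),
and the right side increases to its limit by Lemma~\ref{lem:shift}.
Finally, \(g=(1+\varepsilon\cos\theta)1\) has
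\(D(g)=n\varepsilon^2/4+O(\varepsilon^3)\) and
\(\mathcal I(g)=n\varepsilon^2/2+O(\varepsilon^3)\), so the constant
\(\frac12\) is optimal.
\end{proof}

\begin{remark}[Fisher-information decay]
The factorization also gives a short proof of the Wirtinger inequality
of \cite{Zhao}, namely
\begin{equation}
  \E\tr\bigl((u')^2\bigr)\ge\E\tr(u^2),\qquad u=g^{-1}g',
  \label{eq:wirtinger}
\end{equation}
for positive definite \(g\in C^2\). By approximation, assume that
\(g=F^*F\) with \(F\) stable. Differentiating \eqref{eq:Y} gives
\(u'=F^{-1}ZF\), where \(Z=Y'+[W^*,W]\) is self-adjoint. The commutator
is trace-orthogonal to \(W\) and to \(W^*\), and
\(Y'=-\sum_kk(W_kz^k+W_k^*\bar z^k)\). Hence
\[
  -\E\tr\bigl(Z(W+W^*)\bigr)=2\sum_kk|W_k|_2^2\ge\|W+W^*\|^2 .
\]
By Cauchy--Schwarz, \(\|Z\|\ge\|W+W^*\|=\|Y\|\), which is
\eqref{eq:wirtinger}.

From here one argues as in \cite{Zhao}. For smooth \(g\), let
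\(a=e^{-t\Delta}g+s\), \(u=a^{-1}a'\) and \(v=a^{-1}a''=u'+u^2\). Then
\(\partial_tu=v'+[u,v]\). Since \(\tr(u[u,v])=0\) and
\(\tr(u'u^2)=\frac13(\tr u^3)'\),
\[
  \partial_t\mathcal E(a)=-2\,\E\tr(u'v)=-2\,\E\tr\bigl((u')^2\bigr)
  \le-2\,\mathcal E(a).
\]
Gronwall's lemma and Lemma~\ref{lem:shift} now give
\(\mathcal I(e^{-t\Delta}g)\le e^{-2t}\mathcal I(g)\).
\end{remark}

\begin{remark}[Coefficients in a finite von Neumann algebra]
The application to quantum tori in \cite{Zhao} needs
Theorem~\ref{thm:main} for norm-smooth, uniformly positive \(g\) with
values in a von Neumann algebra \(\mathcal M\) with a normal faithful
tracial state \(\tau\). Our proof covers this case, with \(\tau\) in
place of \(\tr\) and \(\tau\circ\log\) in place of \(\log\det\). Three
points need comment.

First, in Lemma~\ref{lem:factor} the Toeplitz operator \(T\) of \(g\)
is positive and invertible in \(B(\ell_2)\bar\otimes\mathcal M\). The
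coefficients \(A_k=(T^{-1})_{k0}\) form a bounded sequence in
\(\mathcal M\), and \(C=A_0\ge\|T\|^{-1}\) is invertible. The two
identities in that proof give right inverses of \(B(z)\), and these are
inverses because \(\mathcal M\) is finite. Second, the equality in
\eqref{eq:quartic} follows by expanding the squares and using
traciality. Third, the mean value property used for
Theorem~\ref{thm:logdet} follows from
\[
  r\,\frac{d}{dr}\,\E\,\tau\log\bigl(F(rz)^*F(rz)\bigr)
  =2\operatorname{Re}\,\E\,\tau\bigl(W(rz)\bigr)=0 .
\]
\end{remark}

\end{document}
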